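\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{framed,xcolor}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\definecolor{shadecolor}{gray}{0.9}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{algocf}{section}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\Comp}{\mathsf{Comp}}

\title{A Simple Proof for Comparison-Based MMS Allocation\\ of Indivisible Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the allocation of $m$ indivisible chores among $n$ agents with additive costs, when the agents can only be asked to compare bundles. Lin, Liu, Tao, and Zhou proved that, for fixed $n$ and $\varepsilon>0$, a $(13/11+\varepsilon)$-approximate \emph{maximin share} (MMS) allocation can be found with $O(\log m)$ comparisons. We give a short proof of their theorem that also removes the loss $\varepsilon$. Three elementary lemmas show that, for every fixed $n$ and $\alpha>1$, if $\alpha$-MMS allocations always exist, then $O(\log m)$ comparisons suffice to find one. The ratio $13/11$ enters only through the statement of the existence theorem of Huang and Segal-Halevi, and no property of their algorithm is needed.
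\end{abstract}

\section{Introduction}

The study of fair division goes back to Steinhaus~\cite{Ste48}. We consider its version for indivisible chores, in which $n$ agents with additive costs must share a set of $m$ tasks. A standard benchmark is the maximin share (MMS) of Budish~\cite{Bud11}: the cost an agent can secure by splitting the chores into $n$ bundles and taking the worst one. It may be impossible to meet this benchmark for everyone~\cite{ARSW17}, but Huang and Segal-Halevi~\cite{HS23} showed that it can always be met within a factor of $13/11$.

Their algorithm reads the numerical cost of every chore. In the comparison model of Bu et al.~\cite{BLLST24}, an algorithm sees no numbers, and a query reveals only which of two bundles an agent prefers. The main theorem of Lin, Liu, Tao, and Zhou~\cite{LLTZ26a} states that $O(\log m)$ such queries still yield a $(13/11+\varepsilon)$-MMS allocation, for any fixed $n$ and $\varepsilon>0$.

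Their proof has two parts. The first compresses the instance. It develops an algorithm for proportionality up to one item (PROP1), runs it on many copies of each agent, and uses the output to place cuts by binary search. It then bounds the size of the common refinement of these cuts and the resulting increase in the MMS values. The second part reduces the compressed instance to one with identical orderings and simulates the Heterogeneous First Fit Decreasing (HFFD) algorithm~\cite{HL21,HS23} with gradually increasing thresholds. The thresholds are controlled through the analysis of failed HFFD executions in~\cite{HS23}. This leads us to ask how much of this machinery is needed.

\begin{center}\begin{minipage}{0.97\linewidth}\begin{shaded}
\noindent\textbf{Question.} \textit{Does the mere existence of $\alpha$-MMS allocations imply that one can be found with $O(\log m)$ comparisons?}
\end{shaded}\end{minipage}\end{center}

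\subsection{Our Contributions and Techniques}

We show that the answer is yes for every fixed $n$ and $\alpha>1$ (Theorem~\ref{thm:reduction}). The case $\alpha=13/11$ gives the main theorem of~\cite{LLTZ26a} with $\varepsilon=0$.

\medskip
\noindent{\bf Result} (Corollary~\ref{cor:main}){\bf .}
{\em Under additive costs, a $13/11$-MMS allocation can be found deterministically with $O(n^4\log m)+2^{O(n^2)}$ comparisons, which is $O(\log m)$ for fixed $n$.}
\medskip

For $0<\varepsilon\le 1$, the corresponding bound in~\cite{LLTZ26a} is $O(n^4\varepsilon^{-3}\log m)+2^{O(n^2/\varepsilon)}$. Our proof has three steps.

\paragraph{A Small Core via Halving}
We repeatedly halve blocks of chores and retain only those that some agent ranks among her few costliest. A block that nobody retains is light for everybody. After $\lceil\log_2 m\rceil$ rounds, only a core of $O(n^2)$ chores remains. This step replaces the PROP1 subroutine, the binary searches, and the common refinement.

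\paragraph{Allocating the Core via Pessimistic Costs}
Each agent ranks all subsets of the core. We apply the existence theorem to the most demanding cost functions that agree with these rankings, and obtain an allocation that is fair whatever the true costs are. This step replaces the reduction to identical orderings, the simulation of HFFD, and the threshold invariant.

\paragraph{Adding Light Blocks via Top Trading}
After an exchange along one cycle, some agent holds at most her proportional share and has room for a light block. The core is allocated before any block is used, so grouping the chores causes no loss in the ratio.

\medskip
Our only external ingredient is the existence of $13/11$-MMS allocations (Theorem~\ref{thm:HS}), which says nothing about comparisons or queries. The proof in~\cite{LLTZ26a} imports a stronger statement from the same source. Moreover, any proof of their theorem must use or reprove this existence result, since it follows by letting $\varepsilon\to0$.

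\subsection{Related Work}

\paragraph{Query Complexity for Indivisible Items}
For goods, logarithmically many comparisons suffice for PROP1 together with $1/2$-MMS~\cite{BLLST24,YS26}. They also suffice for envy-freeness up to one item (EF1), for both goods and chores~\cite{LLTZ26b}. Lin, Liu, Tao, Wu, and Zhang~\cite{LLTWZ26} compute $(1+\varepsilon)$-MMS allocations of chores with $O(n^2\log m/\varepsilon+n^8/\varepsilon^6)$ comparisons when $n$ is sufficiently large in terms of $\varepsilon$. In that regime their result is stronger than ours. It does not cover every $n$, and it rests on a much longer argument involving a configuration LP and its dual.

\paragraph{Origins of the Techniques}
Each of our steps has precedents. The halving step is a comparison version of the dyadic search for heavy hitters~\cite{CM05}. Dupr\'e la Tour and Igarashi~\cite{DI26} likewise halve a bounded number of active blocks, which they select using value queries and linear algebra. Other ways of isolating heavy items by comparisons appear in~\cite{LLTZ26a,LLTZ26b,YS26}.

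The pessimistic costs are close in spirit to the self-maximizing shares of Babaioff and Feige~\cite{BF22}, where an agent considers the report whose acceptable bundles serve her best. That a ranking of bundles identifies an MMS bundle was noted in~\cite{LLTZ26a}.

Placing large jobs first and small jobs greedily is classical in scheduling~\cite{Gra69,HS87}. The top-trading envy graph is due to Bhaskar, Sricharan, and Vaish~\cite{BSV21}, and the PROP1 algorithm of~\cite{LLTZ26a} combines it with the same averaging bound that we use. The EF1 algorithm of~\cite{LLTZ26b} also finishes by top trading, though it inserts the heavy chores last. Our contribution is to combine these ideas into a lossless reduction from comparison-based computation to existence.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the set of agents and $M$ a set of $m\ge2$ chores. Subsets of $M$ are called bundles. Throughout, a \emph{cost function} is nonnegative and additive, and $c_i$ denotes the cost function of agent $i$. An \emph{allocation} of $S\subseteq M$ is an ordered partition $\bX=(X_1,\dots,X_n)$ of $S$ into possibly empty bundles, where $X_i$ goes to agent $i$. We write $\Pi_n(S)$ for the set of these partitions.

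\begin{definition}[Comparison Model]
An algorithm learns about the costs only through queries $\Comp_i(X,Y)$ with $i\in N$ and $X,Y\subseteq M$. The answer is $X$ if $c_i(X)\le c_i(Y)$, and $Y$ otherwise.
\end{definition}

\begin{definition}[$\alpha$-MMS]
For a cost function $c$ and a bundle $S$, let
\begin{equation*}
\MMS(c,S)=\min_{\bX\in\Pi_n(S)}\ \max_{j\in N}\ c(X_j).
\end{equation*}
The maximin share of agent $i$ is $\mu_i=\MMS(c_i,M)$. An allocation $\bX$ of $M$ is $\alpha$-MMS if $c_i(X_i)\le\alpha\mu_i$ for all $i\in N$. A ratio $\alpha$ is \emph{feasible for $n$ agents} if every instance with $n$ agents has an $\alpha$-MMS allocation.
\end{definition}

The costliest part of a partition costs at least the average, and deleting chores makes no part costlier. Hence, for all $i\in N$ and $S\subseteq M$,
\begin{equation}\label{eq:basic}
c_i(M)/n\le\mu_i
\qquad\text{and}\qquad
\MMS(c_i,S)\le\mu_i.
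\end{equation}

\begin{theorem}[Huang and Segal-Halevi~\cite{HS23}]\label{thm:HS}
For every $n$, the ratio $13/11$ is feasible for $n$ agents.
\end{theorem}

\section{Query Complexity of Maximin Share}

Throughout this section, fix a ratio $\alpha>1$ that is feasible for $n$ agents, and set
\begin{equation*}
k=\lceil n/(\alpha-1)\rceil
\qquad\text{and}\qquad
r=\lceil\log_2 m\rceil.
\end{equation*}

\paragraph{Algorithm Overview}
Algorithm~\ref{alg:main} has three phases. Phase~1 splits $M$ into a core $H$ and a family $\cL$ of light blocks. Phase~2 allocates $H$ so that every agent's bundle is \emph{safe}, meaning that her answers alone prove it acceptable (Definition~\ref{def:safe}). Phase~3 hands out the light blocks one at a time. All ties are broken by a fixed rule.

\begin{algorithm}[!ht]
\caption{Computation of $\alpha$-MMS Allocations}
\label{alg:main}
\tcp{Phase 1: Isolate the core}
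$\cA\gets\{M\}$, $\cL\gets\emptyset$\;
\For{$t=1,\dots,r$}{
  Replace each non-singleton block of $\cA$ by two halves whose sizes differ by at most one\;
  Each agent sorts $\cA$ and marks her $k$ costliest blocks (all blocks if $|\cA|\le k$)\;
  Move the blocks that no agent marked in this round from $\cA$ to $\cL$\;
}
$H\gets$ the union of the blocks in $\cA$\;
\tcp{Phase 2: Allocate the core}
Ask $\Comp_i(S,T)$ for all $i\in N$ and all $S,T\subseteq H$\;
$\bX\gets$ an allocation of $H$ in which $X_i$ is safe for $i$, for every $i\in N$\;
\tcp{Phase 3: Add the light blocks}
\For{$B\in\cL$}{
  For each $i\in N$, find an index $f(i)\in N$ minimizing $c_i(X_{f(i)})$\;
  Pick a cycle $C$, possibly a self-loop, of the graph with edges $i\to f(i)$\;
  Simultaneously set $X_i\gets X_{f(i)}$ for all $i\in C$\;
  Add $B$ to the bundle of one agent in $C$\;
}
\Return $\bX$\;
\end{algorithm}

\subsection{Isolating the Core}

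We first check that the core is small and that all other blocks are light.

\begin{lemma}\label{lem:core}
After Phase~1, the set $H$ and the blocks of $\cL$ partition $M$, and $|H|\le nk$. Moreover, $c_i(B)\le(\alpha-1)\mu_i$ for every $B\in\cL$ and $i\in N$.
\end{lemma}
\begin{proof}
The blocks of $\cA\cup\cL$ partition $M$ at all times. After round $t$, the family $\cA$ consists of at most $nk$ marked blocks, each with at most $2^{r-t}$ chores. Taking $t=r$ gives $|H|\le nk$.

When a block $B$ moves to $\cL$, each agent $i$ has marked $k$ disjoint blocks that each cost her at least $c_i(B)$. By~\eqref{eq:basic}, we get $c_i(B)\le c_i(M)/k\le n\mu_i/k\le(\alpha-1)\mu_i$.
\end{proof}

\subsection{Allocating the Core}

The answers in Phase~2 do not determine the costs on $H$, so we look for bundles that are acceptable under every possibility.

\begin{definition}[Safe Bundle]\label{def:safe}
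A cost function $c$ on $H$ is \emph{consistent} with agent $i$ if
\begin{equation*}
c(S)\le c(T)\iff c_i(S)\le c_i(T)\qquad\text{for all }S,T\subseteq H.
\end{equation*}
A bundle $S\subseteq H$ is \emph{safe} for $i$ if $c(S)\le\alpha\cdot\MMS(c,H)$ for every $c$ consistent with $i$.
\end{definition}

Safety depends only on the answers already collected. The algorithm can therefore test all allocations of $H$ without further queries. The next lemma shows that this search succeeds.

\begin{lemma}\label{lem:safe}
Some allocation $\bX$ of $H$ gives every agent a bundle that is safe for her. Any such allocation satisfies $c_i(X_i)\le\alpha\mu_i$ for all $i\in N$.
\end{lemma}
\begin{proof}
We choose a cost function $\hat c_i$ on $H$ for each agent $i$. If all subsets of $H$ are safe for $i$, any choice will do. Otherwise, let $U_i$ be her cheapest unsafe bundle, and let $\hat c_i$ be a consistent function witnessing that $U_i$ is unsafe. Every bundle $S\subseteq H$ that is unsafe for $i$ has $c_i(S)\ge c_i(U_i)$, so consistency gives
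\begin{equation*}
\hat c_i(S)\ge\hat c_i(U_i)>\alpha\cdot\MMS(\hat c_i,H).
\end{equation*}
Since $\alpha$ is feasible, the instance with chores $H$ and costs $\hat c_1,\dots,\hat c_n$ has an $\alpha$-MMS allocation. By the displayed inequality, this allocation gives no agent an unsafe bundle.

For the second claim, the restriction of $c_i$ to $H$ is itself consistent with $i$. A safe bundle therefore costs her at most $\alpha\cdot\MMS(c_i,H)\le\alpha\mu_i$, by~\eqref{eq:basic}.
\end{proof}

\subsection{Achieving $13/11$-MMS}

It remains to add the light blocks and to count the queries.

\begin{lemma}\label{lem:insert}
Each iteration of Phase~3 extends the set of allocated chores by $B$ and preserves the property that $c_i(X_i)\le\alpha\mu_i$ for all $i\in N$.
\end{lemma}
\begin{proof}
Every vertex has an outgoing edge, so a cycle $C$ exists. The exchange permutes the bundles held on $C$ and leaves the other agents unaffected. Each agent $i\in C$ now holds her cheapest of $n$ disjoint bundles, which costs her at most $c_i(M)/n\le\mu_i$. If she also receives $B$, her cost is at most $\mu_i+(\alpha-1)\mu_i=\alpha\mu_i$ by Lemma~\ref{lem:core}.
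\end{proof}

\begin{theorem}\label{thm:reduction}
Let $\alpha>1$ be feasible for $n$ agents, and let $k=\lceil n/(\alpha-1)\rceil$. Algorithm~\ref{alg:main} returns an $\alpha$-MMS allocation using $O\bigl(n^2k(n+\log k)\log m\bigr)+n\cdot4^{nk}$ comparison queries.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:core}, \ref{lem:safe}, and~\ref{lem:insert}, the output allocates all of $M$ and is $\alpha$-MMS.

In each round of Phase~1, each agent sorts at most $2nk$ blocks, for a total of $O(rn^2k\log(nk))$ queries. Phase~2 asks $n\cdot4^{|H|}\le n\cdot4^{nk}$ queries. Phase~3 asks $n(n-1)$ queries for each of the at most $2nkr$ blocks in $\cL$. Summing these counts with $r=O(\log m)$ gives the bound.
\end{proof}

\begin{corollary}\label{cor:main}
For additive costs, a $13/11$-MMS allocation can be computed with $O(n^4\log m)+2^{O(n^2)}$ comparison queries. In particular, for every fixed $n$ and every $\varepsilon\ge0$, a $(13/11+\varepsilon)$-MMS allocation can be computed with $O(\log m)$ comparison queries.
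\end{corollary}
\begin{proof}
By Theorem~\ref{thm:HS}, we may take $\alpha=13/11$ in Theorem~\ref{thm:reduction}. Then $k=\lceil11n/2\rceil\le6n$.
\end{proof}

\noindent\textit{Remark.}
For rational $\alpha$, safety can be tested by linear programming. Using agent $i$'s answers, take a costliest part of each partition in $\Pi_n(H)$, and let $W_i$ be a cheapest of these parts. Then $\MMS(c,H)=c(W_i)$ for every $c$ consistent with $i$. Thus $S$ is unsafe exactly when the inequality $c(S)>\alpha\cdot c(W_i)$ and the inequalities recording her answers have a common nonnegative solution $(c(\{e\}))_{e\in H}$. This system is homogeneous, so each strict inequality may be replaced by a gap of at least $1$. Its size does not depend on $m$, and hence the algorithm runs in time polynomial in $m$ for fixed $n$ and $\alpha$.

\section{Conclusion and Open Problems}

We showed that, for a fixed number of agents, every MMS ratio $\alpha>1$ that can be guaranteed with numerical costs can be guaranteed with $O(\log m)$ comparisons. Sharper existence theorems therefore transfer at once. Examples are the ratios $15/13$ for $n=3$ and $20/17$ for $4\le n\le7$ from~\cite{HS23}.

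As in~\cite{LLTZ26a}, our bound has an additive term that is exponential in $n$, which comes from ranking all subsets of the core. We leave open whether every feasible ratio $\alpha>1$ can be attained without loss using a number of comparisons polynomial in $n$, $1/(\alpha-1)$, and $\log m$.

\end{document}
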